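\documentclass[11pt, oneside]{article}
\usepackage{geometry,amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{Size of the Largest Induced Forest in Planar Graphs\\ with Given Independence Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every planar graph on $n$ vertices with independence number $\alpha$ has an induced forest on at least $\frac{n+4\alpha}{5}$ vertices.
Equivalently, the feedback vertex number of a planar graph is at most $\frac45$ of its vertex cover number.
The constant $\frac45$ is optimal, even for bipartite graphs, and the bound, rounded up, is attained for all $n$ and $\alpha\geq\frac{7}{12}n$.
Its weakest case is Borodin's bound $\frac25n$, and it proves the conjecture of Akiyama and Watanabe whenever $\alpha\geq\frac{17}{32}n$.
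If the independent set consists of vertices of degree at most four, then we show that the optimal constant is $\frac34$, by means of a strengthening of the Four Color Theorem.
\end{abstract}

\section{Introduction}
Graphs are finite and, unless called multigraphs, have no loops or parallel edges.
For a graph $G$, we write $\alpha(G)$ for its independence number and $a(G)$ for the maximum number of vertices that induce a forest.
A {\em feedback vertex set} is a set of vertices whose deletion leaves a forest, and $\phi(G)=\lvert V(G)\rvert-a(G)$ is the least size of such a set.

Much of the work on induced forests in sparse graphs comes from two conjectures.
Albertson and Berman \cite{ab} conjectured that $a(G)\geq\frac12n$ for every planar graph $G$ on $n$ vertices, and Akiyama and Watanabe \cite{aw} conjectured that $a(G)\geq\frac58n$ if $G$ is also bipartite.
The first conjecture was disproved in 2026 by Jung \cite{j} and by Makarov \cite{m}, and Cames van Batenburg, Goedgebeur and Jooken \cite{cgj} found planar graphs with $a(G)\leq\frac{25}{52}n$.
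The second is open, and the cube shows that it would be best possible.
The following lower bounds are due to Borodin and to Wang, Xie and Yu, respectively.

\begin{thm}\label{known}\cite{b,wxy}
Let $G$ be a planar graph on $n$ vertices.
Then $a(G)\geq\frac25n$.
If $G$ is bipartite, then $a(G)\geq\frac{4n+3}{7}$.
\end{thm}

Le \cite{l} obtained $\frac59n$ for triangle-free planar graphs.
Kelly and Liu proved tight bounds for subcubic graphs of girth at least four and five \cite{kl1}, and used them to obtain $\frac{2n+2}{3}$ for connected planar graphs of girth at least five that contain a cycle \cite{kl2}.

An independent set is an induced forest, so both conjectures ask how much can be gained over an independent set.
Alon, Mubayi and Thomas showed that a fixed fraction of the remaining vertices can be gained when the degrees are bounded.

\begin{thm}\label{amt}\cite{amt}
If $G$ is a connected graph on $n$ vertices with maximum degree $\Delta\geq3$, then $a(G)\geq\alpha(G)+\frac{n-\alpha(G)}{(\Delta-1)^2}$.
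\end{thm}

In general the fraction must tend to zero as the degrees grow, even for bipartite graphs \cite{a}.
Our main result is that for planar graphs it need not depend on the degrees, and that its optimal value is $\frac15$.

\begin{thm}\label{main}
If $G$ is a planar graph on $n$ vertices, then
$$a(G)\geq\alpha(G)+\left\lceil\frac{n-\alpha(G)}{5}\right\rceil.$$
\end{thm}

For all integers $n$ and $\alpha$ with $\frac7{12}n\leq\alpha\leq n$, some planar graph on $n$ vertices with independence number $\alpha$ attains this bound.
So do infinitely many connected bipartite planar graphs.

The proof of Theorem \ref{main} is short and does not use the Four Color Theorem.
Since that theorem gives $\alpha(G)\geq\frac14n$, the first bound of Theorem \ref{known} is the weakest case of Theorem \ref{main}.
The next corollary is immediate, using K\H{o}nig's theorem for its last statement.

\begin{cor}\label{cor}
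Let $G$ be a planar graph on $n$ vertices.
\begin{enumerate}
\item If $\alpha(G)\geq\frac38n$, then $a(G)\geq\frac12n$.
\item If $\alpha(G)\geq\frac{17}{32}n$, then $a(G)\geq\frac58n$.
\item If $G$ is bipartite with matching number $\mu$, then $a(G)\geq n-\frac45\mu\geq\frac35n$.
\end{enumerate}
\end{cor}

With $\frac14$ in place of $\frac15$, Theorem \ref{main} would imply the Akiyama--Watanabe conjecture.
Our extremal graphs rule this out by means of vertices of degree five in the independent set.
Vertices of smaller degree cannot do so.

\begin{thm}\label{degree four}
Let $G$ be a planar graph on $n$ vertices, and let $I$ be an independent set of vertices of degree at most four.
Then $V(G)-I$ can be partitioned into four sets, each of which induces a forest together with $I$.
In particular, $a(G)\geq\lvert I\rvert+\frac{n-\lvert I\rvert}{4}$, so $a(G)\geq\frac58n$ if $\lvert I\rvert\geq\frac12n$.
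\end{thm}

The vertices outside $I$ may have any degree, and the bound is attained by the cube.
Theorem \ref{degree four} is derived from the Four Color Theorem and also contains it, as one sees by replacing every edge of a planar graph with two paths of length two.

We do not settle the Akiyama--Watanabe conjecture.
Corollary \ref{cor} leaves open the graphs with $\frac12n\leq\alpha(G)<\frac{17}{32}n$, and Theorem \ref{degree four} covers only some of them.
Nor do we improve the constant $\frac25$ for planar graphs with $\alpha(G)=\frac14n$.

For the induction we need a statement stronger than Theorem \ref{main}, in which the vertices of the independent set are allowed to grow into trees.
We say that a set $W\subseteq V(G)$ is {\em loose} if $G-W$ is a forest and no vertex in $W$ has two neighbors in the same component of $G-W$.

\begin{thm}\label{real main}
If $W$ is a loose set in a planar graph $G$, then $\phi(G)\leq\frac45\lvert W\rvert$.
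\end{thm}

The complement of an independent set is loose, so Theorem \ref{real main} implies Theorem \ref{main}.
The feedback vertex set cannot always be found inside $W$, as the larger side of $K_{2,6}$ shows.

Section \ref{sec:operations} introduces three operations that shrink a loose set.
The extremal graphs are built in Section \ref{sec:extremal}, and Theorem \ref{degree four} is proved in Section \ref{sec:four}.
In Section \ref{sec:proof} we prove Theorem \ref{real main} by showing that one of the three operations applies to a minimum counterexample.

We end the introduction with the terminology used throughout.
A {\em pair} $(G,W)$ consists of a planar graph $G$ and a set $W$ that is loose and independent in $G$.
The components of $G-W$ are the {\em nodes} of the pair.
Contracting every node to a single vertex gives the {\em quotient} $B$ of the pair.
It is a simple bipartite graph whose sides are $W$ and the set of nodes, and the neighbors and the degree of a node always refer to $B$.
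We fix an embedding of $G$ in the sphere and give $B$ the inherited embedding.
Two vertices of $W$ {\em conflict} if they have at least two common neighbors in $B$.

\section{Three operations}\label{sec:operations}
We first observe that it is enough to consider pairs.

\begin{lemma}\label{subdivide}
Let $W$ be a loose set in a planar graph $G$, and let $G'$ be obtained by subdividing every edge of $G[W]$ once.
Then $(G',W)$ is a pair and $\phi(G)\leq\phi(G')$.
\end{lemma}

\begin{proof}
Each new vertex is a component of $G'-W$, so $W$ is loose and independent in $G'$.
A feedback vertex set of $G'$ becomes one of $G$ when each new vertex in it is replaced by one of its neighbors.
\end{proof}

A pair $(G,W)$ is {\em reducible} if there is a pair $(G',W')$ such that $\lvert W'\rvert<\lvert W\rvert$ and
$$\phi(G)\leq\phi(G')+\tfrac45(\lvert W\rvert-\lvert W'\rvert).$$
In the rest of this section, $(G,W)$ is a pair with quotient $B$.

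The first operation moves a vertex from $W$ to the forest.
Steps of this kind are standard in algorithms for feedback vertex sets; see \cite{cfllv}.

\begin{lemma}\label{release}
If some $a\in W$ conflicts with at most four vertices, then $(G,W)$ is reducible.
\end{lemma}

\begin{proof}
Let $R$ be the set of vertices that conflict with $a$.
Let $G'=G-R$ and $W'=W-(R\cup\{a\})$.
In $G'-W'$, the vertex $a$ and the nodes adjacent to it form one tree, and the other nodes are unchanged.
A vertex of $W'$ with two neighbors in this tree would be adjacent to two of those nodes and hence would belong to $R$.
So $(G',W')$ is a pair.
Finally, $\phi(G)\leq\phi(G')+\lvert R\rvert$ and $\lvert R\rvert\leq\frac45(\lvert R\rvert+1)$.
\end{proof}

The second operation identifies two vertices of $W$.
It adapts the identification used in a classical proof of the Five Color Theorem, which is also known as vertex folding \cite{ckj}.

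\begin{lemma}\label{fold}
Let $a,u_1,\dots,u_5$ be distinct vertices of $W$.
Let $\mathcal L$ consist of all but at most one of the nodes adjacent to $a$, and assume that every node in $\mathcal L$ has all its neighbors in $\{a,u_1,\dots,u_5\}$.
If two distinct vertices $p,q\in\{u_1,\dots,u_5\}$ have no common neighbor in $B$ and each has a neighbor in $\mathcal L$, then $(G,W)$ is reducible.
\end{lemma}

\begin{proof}
Let $R=\{u_1,\dots,u_5\}-\{p,q\}$.
Obtain $G'$ from $G$ by deleting $a$, the set $R$ and the nodes in $\mathcal L$, and identifying $p$ and $q$ to a new vertex $z$.
Let $W'=(W-\{a,u_1,\dots,u_5\})\cup\{z\}$.
Some path of $G$ joins $p$ to $q$ through $a$ and two nodes of $\mathcal L$, so $G'$ is a minor of $G$ and is planar.
Since no node is adjacent to both $p$ and $q$, $(G',W')$ is a pair.
Note that $\lvert W'\rvert=\lvert W\rvert-5$.
Let $S'$ be a minimum feedback vertex set of $G'$.

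If $z\notin S'$, let $S=S'\cup R\cup\{a\}$.
In $G-S$, each node of $\mathcal L$ is joined to the rest of the graph by at most one edge, so no cycle meets it.
What remains after deleting these nodes is obtained from the forest $G'-S'$ by splitting $z$ into $p$ and $q$, so it is a forest.

If $z\in S'$, let $S=(S'-\{z\})\cup\{u_1,\dots,u_5\}$.
In $G-S$, the vertex $a$ and the nodes of $\mathcal L$ induce a tree that is joined by at most one edge to the rest of the graph, which is the forest $G'-S'$.

In both cases $S$ is a feedback vertex set of $G$ of size $\phi(G')+4$.
\end{proof}

The third operation is the only one that places a vertex outside $W$ in the feedback vertex set.
Let $x,y$ be distinct nodes with exactly $t\geq2$ common neighbors.
Together with these neighbors they form a copy of $K_{2,t}$ in $B$.
This copy has $t$ faces, each an open disk bounded by a 4-cycle, and we call them the {\em pockets} of $x$ and $y$.
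A pocket is {\em occupied} if it contains a vertex of $W$.

\begin{lemma}\label{ring}
If two nodes $x,y$ have at least three common neighbors and at most one of their pockets is occupied, then $(G,W)$ is reducible.
\end{lemma}

\begin{proof}
List the common neighbors as $a_1,\dots,a_t$ in cyclic order around $x$, so that for $1\leq i<t$ the pocket between $a_i$ and $a_{i+1}$ is not occupied.
Call an index $i$ {\em inner} if $1<i<t$.
If $i$ is inner, then a node other than $x,y$ that is adjacent to $a_i$ lies in one of the two unoccupied pockets at $a_i$.
Hence
\begin{equation}\label{local}
\text{the neighbors of such a node all lie in $\{a_{i-1},a_i,a_{i+1}\}$.}
\end{equation}
In particular, $a_2$ conflicts only with vertices among $a_1,a_3,\dots,a_t$.
By Lemma \ref{release}, we may assume that $t\geq6$.

Let $T$ be the tree $x$, and let $p_i$ be the neighbor of $a_i$ in $T$.
Root $T$ at $p_1$.
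For $v\in V(T)$, let $T_v$ be the subtree formed by $v$ and its descendants, and let $L(v)=\{i:2\leq i\leq t,\ p_i\in V(T_v)\}$.
We claim that $L(v)$ is a set of consecutive integers.
This is clear for the root.
Otherwise, contract each of $T_v$ and $T-V(T_v)$ to a vertex.
Contracting the edge between these two vertices produces the vertex $x$ of $B$, so the edges from $T_v$ to $W$ are consecutive around $x$.
They do not include the edge to $a_1$, and the claim follows.

Choose $v$ as far from the root as possible such that $L(v)$ contains at least three inner indices.
Let $j$ be the largest inner index in $L(v)$.
Then $j-2,j-1,j$ are inner and belong to $L(v)$.
Define
$$G'=G-\{v,a_{j-3},a_{j-1},a_{j+1}\}\quad\text{and}\quad W'=W-\{a_{j-3},a_{j-2},\dots,a_{j+1}\}.$$
Then $\phi(G)\leq\phi(G')+4$ and $\lvert W'\rvert=\lvert W\rvert-5$, so it remains to show that $W'$ is loose in $G'$.

For $i\in\{j-2,j\}$, let $P_i$ be the component of $T-v$ containing $p_i$, or the empty graph if $p_i=v$.
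If $P_i$ is nonempty, then $P_i=T_c$ for a child $c$ of $v$, and $L(c)$ is a set of consecutive integers that contains $i$ and at most two inner indices.
So $L(c)$ does not contain both $j-2$ and $j$, and it does not contain $j-4$.
It does not contain $j+2$ either, since $j+1$ would then be an inner index in $L(v)$.
Therefore $P_{j-2}$ and $P_j$ are disjoint, and $L(c)\subseteq\{j-3,\dots,j+1\}$.
As $p_1\notin V(T_c)$, no common neighbor of $x$ and $y$ in $W'$ has a neighbor in $P_{j-2}\cup P_j$.

The graph $G'-W'$ is obtained from the forest $G-W-v$ by adding $a_{j-2}$ and $a_j$.
By \eqref{local} and the previous paragraph, $y$ is the only component of that forest adjacent to both of them.
So $G'-W'$ is a forest.
Its one new component consists of $y$, $a_{j-2}$, $a_j$, $P_{j-2}$, $P_j$ and some nodes that, by \eqref{local}, have no neighbor in $W'$.
A vertex of $W'$ has at most one neighbor in $y$ and at most one in $P_{j-2}\cup P_j\subseteq T$, and we have seen that it cannot have both.
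Hence $W'$ is loose in $G'$.
\end{proof}

\section{Extremal graphs}\label{sec:extremal}
In this section we assume Theorem \ref{real main} and verify the claims of tightness made in the introduction.

Let $F$ be obtained from a cycle $a_1a_2\dots a_5a_1$ by adding two vertices $x,y$ adjacent to all of $a_1,\dots,a_5$ and, for each edge of the cycle, a new vertex adjacent to its two ends.
So $F$ is a planar graph on twelve vertices.
Let $F'$ be the bipartite graph obtained from $F$ by subdividing each edge of the cycle once.

\begin{lemma}\label{F}
Both $F$ and $F'$ have a vertex cover of size five and no feedback vertex set of size less than four.
\end{lemma}

\begin{proof}
The set $\{a_1,\dots,a_5\}$ is a vertex cover.
After $x$ and $y$ are deleted, each edge of the original cycle gives a triangle of $F$ or a 4-cycle of $F'$, and no vertex is on more than two of these five cycles.
So a feedback vertex set of size at most three contains neither $x$ nor $y$.
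It also misses two of $a_1,\dots,a_5$, and these form a 4-cycle with $x$ and $y$, a contradiction.
\end{proof}

Take $q$ copies of $F'$, and join the vertex $a_1$ of each copy but the last to the vertex $x$ of the next.
The result is a connected bipartite planar graph with a vertex cover of size $5q$ and with $\phi\geq4q$, so it attains the bound of Theorem \ref{main}.

\begin{thm}\label{tight}
For all positive integers $n,\alpha$ with $\frac7{12}n\leq\alpha\leq n$, there is a planar graph $G$ on $n$ vertices with $\alpha(G)=\alpha$ and $a(G)=\alpha+\lceil\frac{n-\alpha}5\rceil$.
\end{thm}

\begin{proof}
Write $n-\alpha=5q+r$ with $0\leq r\leq4$.
Let $F_0$ be the empty graph, and let $F_r=K_{r+1}$ for $1\leq r\leq3$.
Let $F_4$ be obtained from $K_4$ by adding, for each edge, a new vertex adjacent to its two ends.
No two vertices of $F_4$ meet all six new triangles, so $\phi(F_4)\geq3$.
Using Theorem \ref{real main} for $F$ and $F_4$, we see that $F$ has vertex cover number five and $\phi(F)=4$, and that $F_r$ has vertex cover number $r$ and $\phi(F_r)=\lfloor\frac45r\rfloor$.
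Moreover, $\lvert V(F_r)\rvert\leq\lceil\frac{12}5r\rceil$.

Since $n\geq\frac{12}5(5q+r)$, the disjoint union of $F_r$ and $q$ copies of $F$ has at most $n$ vertices.
Add isolated vertices to obtain a graph $G$ on $n$ vertices.
Then $\alpha(G)=\alpha$ and $\phi(G)=\lfloor\frac45(n-\alpha)\rfloor$.
\end{proof}

\section{Nodes of degree at most four}\label{sec:four}
This section proves Theorem \ref{degree four} and is not needed for Theorem \ref{real main}.
The {\em rank} of a set of edges of a multigraph is the largest size of an acyclic subset.
We use Rado's theorem \cite{r} in the following form: given pairwise disjoint sets of edges, one can choose an edge from each so that the chosen edges form a forest, provided that the union of any $k$ of the sets has rank at least $k$, for every $k$.

Let $(G,W)$ be a pair with quotient $B$.
If a node has degree four and its neighbors are $w_1,w_2,w_3,w_4$ in cyclic order, then its {\em diagonals} are $w_1w_3$ and $w_2w_4$.
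We regard them as edges of a multigraph on $W$, in which diagonals of distinct nodes are distinct edges.

\begin{lemma}\label{diagonals}
One can choose a diagonal of each node of degree four so that the chosen diagonals form a forest.
\end{lemma}

\begin{proof}
For a set $X$ of nodes of degree four, let $\rho(X)$ be the rank of the set of all their diagonals.
By Rado's theorem, it suffices to show that $\rho(X)\geq\lvert X\rvert$.
We use induction on $\lvert X\rvert$ and may assume that $X\neq\emptyset$.

Let $K$ be the vertex set of a component, with at least one edge, of the multigraph formed by the diagonals of $X$.
For $i\in\{0,1,2\}$, let $X_i$ be the set of nodes in $X$ with exactly $i$ diagonals in this component.
Then $X_0\neq X$, and the plane graph $P=B[K\cup X_1\cup X_2]$ is connected.
Let $c$ be the number of components of $P-X_1$.
If such a component has $k$ vertices in $K$ and $\ell\geq1$ nodes, then $4\ell\leq2(k+\ell)-4$ because it is bipartite and planar.
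So $\ell\leq k-1$, which also holds when $\ell=0$.
Summing over the components gives $\lvert X_2\rvert\leq\lvert K\rvert-c$.

Each node in $X_1$ has degree two in $P$, and the ends of its diagonal outside $K$ lie in the faces of $P$ on its two sides.
Let $E_1$ be the set of these diagonals.
For each face of $P$, identify all vertices of $W$ lying in it.
Every diagonal of a node in $X_0$ becomes a loop.
Since deleting a node of $X_1$ from $P$ merges the faces on its two sides, the rank of $E_1$ becomes the number of faces of $P$ minus the number of faces of $P-X_1$.
By Euler's formula, this is $\lvert X_1\rvert-c+1$.
So adding $E_1$ to the diagonals of $X_0$ raises their rank by at least $\lvert X_1\rvert-c+1$.
The diagonals within $K$ raise it by a further $\lvert K\rvert-1$.
Hence, by the induction hypothesis,
$$\rho(X)\geq\rho(X_0)+\lvert X_1\rvert+\lvert K\rvert-c\geq\lvert X_0\rvert+\lvert X_1\rvert+\lvert X_2\rvert=\lvert X\rvert,$$
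as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{degree four}]
Let $W=V(G)-I$.
We may subdivide every edge of $G[W]$ once and add the new vertices to $I$, since a partition of $W$ that works for the new graph also works for $G$.
So we may assume that $(G,W)$ is a pair, whose quotient is $G$ itself.
Choose diagonals as in Lemma \ref{diagonals}.

Define a loopless multigraph $\Gamma$ on $W$ as follows.
For each node of degree at least two, join every two of its neighbors that are consecutive around it.
For each node of degree four, add also the diagonal that was not chosen.
These edges can be drawn without crossings close to the edges of $G$ at that node, so $\Gamma$ is planar.
By the Four Color Theorem \cite{ah,rsst}, $W$ can be partitioned into four sets $W_1,\dots,W_4$ that are independent in $\Gamma$.

If two vertices of $W_i$ are adjacent to the same node, then that node has degree four and they are the ends of its chosen diagonal.
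So a cycle in $G[W_i\cup I]$ would give a cycle of chosen diagonals, and there is none.
\end{proof}

\section{Proof of Theorem \ref{real main}}\label{sec:proof}
Suppose that the theorem is false.
By Lemma \ref{subdivide}, there is a pair $(G,W)$ with $\phi(G)>\frac45\lvert W\rvert$.
Choose one with $\lvert W\rvert$ minimum, and let $B$ be its quotient.

Suppose that some $w\in W$ and some node are non-adjacent but lie on a common face of $B$.
Then we can join $w$ to a vertex of that node within the corresponding face of $G$.
The result is again a pair with the same set $W$ and the same nodes, and $\phi$ does not decrease.
So we may assume that, on every face of $B$, each vertex of $W$ is adjacent to each node.

By the minimality of $\lvert W\rvert$, the pair $(G,W)$ is not reducible.
Clearly $W\neq\emptyset$.
By Lemma \ref{release}, every vertex of $W$ conflicts with at least five others.
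In particular, $\lvert W\rvert\geq6$ and $B$ contains a 4-cycle.

\begin{lemma}\label{quad}
Every face of $B$ is bounded by a 4-cycle.
\end{lemma}

\begin{proof}
Since $B$ is not a forest, the boundary of each face contains a cycle, and hence at least two nodes and at least two vertices of $W$.
If it had a fifth vertex, then $B$ would contain a copy of $K_{2,3}$ with all its vertices on one face, but $K_{2,3}$ is not outerplanar.
So the boundary has four vertices and is a 4-cycle.
\end{proof}

Take two nodes with at least two common neighbors.
One of their pockets is occupied: this follows from $\lvert W\rvert\geq6$ if they have exactly two common neighbors, and from Lemma \ref{ring} otherwise.
Among the occupied pockets of all choices of two nodes, let $D$ be minimal under inclusion.
Say that $D$ is a pocket of $x$ and $y$ and is bounded by the cycle $C=xsys'x$.
Let $\overline D$ be the closure of $D$, and let $A$ be the nonempty set of vertices of $W$ in $D$.

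\begin{lemma}\label{empty}
Every 4-cycle of $B$ through a vertex of $A$ bounds an open disk that is contained in $D$ and contains no vertex of $W$.
Consequently, if $a\in A$ conflicts with $a'$, then $a$ and $a'$ lie on a common face of $B$ contained in $D$.
\end{lemma}

\begin{proof}
Let $aka'k'a$ be a 4-cycle with $a\in A$.
Both $k$ and $k'$ lie in $\overline D$.
Since $a$ lies in a pocket of $x$ and $y$, it is not a common neighbor of $x$ and $y$, so we may assume that $k\in D$.
Then all common neighbors of $k$ and $k'$ lie in $\overline D$.
As $C$ has no chord, the whole copy of $K_{2,t}$ that they form with $k$ and $k'$ lies in $\overline D$.
One pocket of $k$ and $k'$ contains the complement of $\overline D$.
The others are subsets of $D-\{k\}$, so they are not occupied, by the minimality of $D$.
Lemma \ref{ring} now gives $t=2$, and the first statement follows.

For the second statement, apply the first to a 4-cycle through $a$ and $a'$, and take a face of $B$ in the resulting disk.
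By Lemma \ref{quad}, it is incident with two vertices of $W$, which can only be $a$ and $a'$.
\end{proof}

\begin{lemma}\label{fan}
There exist $a\in A$, distinct vertices $u_1,\dots,u_5\in W-\{a\}$ in $\overline D$, and distinct nodes $t_1,t_2,t_3,t_4,b$ adjacent to $a$ in this cyclic order, such that the following hold.
\begin{enumerate}
\item For $1\leq i\leq4$, the neighbors of $t_i$ are exactly $a$, $u_i$ and $u_{i+1}$.
\item Every node adjacent to $a$ other than $b$ has all its neighbors in $\{a,u_1,\dots,u_5\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every face of the subgraph of $B$ drawn in $\overline D$ is bounded by a 4-cycle.
From this subgraph delete, one at a time, the nodes of degree two that lie in $D$, and call the result $Q$.
Each deletion merges two faces in $D$ that are incident with the same two vertices of $W$.
The other nodes on these two faces are distinct, for otherwise the closures of the two faces would cover the sphere.
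So the new face is bounded by a 4-cycle through the same two vertices of $W$.

Hence every face of $Q$ is bounded by a 4-cycle.
In particular, $Q$ is connected with minimum degree at least two, and $\sum_{v\in V(Q)}(d_Q(v)-4)=-8$ by Euler's formula.
Every node of $Q$ in $D$ has the same neighbors as in $B$ and has degree at least three.
By Lemma \ref{empty}, each $a\in A$ shares a face of $Q$ with each of the at least five vertices that conflict with it.
Thus $d_Q(a)\geq5$, and if equality holds, then the vertices opposite to $a$ on its five faces are distinct.

Give each $v\in V(Q)$ the charge $d_Q(v)-4$, and let each node of degree three in $D$ take $\frac13$ from each of its neighbors.
Now every node in $D$ has nonnegative charge.
Each $v\in V(C)$ has at most $d_Q(v)-2$ neighbors in $D$, so its charge is at least $-2+\frac23(d_Q(v)-2)$.
Since $Q$ is connected and $A\neq\emptyset$, some vertex of $C$ has degree at least three in $Q$, and the total charge on $C$ is greater than $-8$.
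So some $a\in A$ has negative charge.
As $d-4-\frac d3\geq0$ for $d\geq6$, we have $d_Q(a)=5$, and at least four neighbors of $a$ are nodes of degree three in $D$.

Name the neighbors of $a$ in $Q$ as $t_1,t_2,t_3,t_4,b$ in cyclic order, so that the first four are such nodes, and put $t_0=t_5=b$.
For $1\leq i\leq5$, let $u_i$ be the vertex opposite to $a$ on the face of $Q$ between $t_{i-1}$ and $t_i$.
Then Statement 1 holds.
Any further neighbor of $a$ in $B$ is a deleted node of degree two.
It lies in a face of $Q$ incident with $a$, so its second neighbor is one of $u_1,\dots,u_5$.
This gives Statement 2.
\end{proof}

Fix $a$, $u_1,\dots,u_5$, $t_1,\dots,t_4$ and $b$ as in Lemma \ref{fan}.

\begin{lemma}\label{no common}
For some $i\in\{1,2,3\}$, the vertices $u_i$ and $u_{i+2}$ have no common neighbor in $B$.
\end{lemma}

\begin{proof}
Suppose that for each $i\in\{1,2,3\}$ some node $k_i$ is adjacent to $u_i$ and $u_{i+2}$.
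By Lemma \ref{fan}, no $k_i$ is one of $t_1,\dots,t_4$.
By the cyclic order at $a$, the cycle $at_1u_1k_1u_3t_3a$ separates $t_2$ from $t_4$.
So it meets the path $t_2u_2k_2u_4t_4$, and $k_1=k_2$.
Similarly, the cycle $at_2u_3k_3u_5t_4a$ meets the path $t_1u_2k_2u_4t_3$, and $k_3=k_2$.
Hence a single node $k$ is adjacent to all of $u_1,\dots,u_5$.

Only two vertices of $W$ lie on $C$, so $u_j\in A$ for some $j\in\{2,3,4\}$.
Let $J$ be the union of the three 4-cycles
$$u_jt_{j-1}at_ju_j,\qquad u_jt_{j-1}u_{j-1}ku_j,\qquad u_jt_ju_{j+1}ku_j.$$
Then $J$ is a subdivision of $K_4$ with branch vertices $u_j,t_{j-1},t_j,k$, and these cycles bound the three faces of $J$ at $u_j$.
For each of the three cycles, the side that is not a face of $J$ contains two of $a,u_{j-1},u_{j+1}$.
So by Lemma \ref{empty}, none of the three faces contains a vertex of $W$.
It follows that the only other vertices of $W$ that share a face of $B$ with $u_j$ are among $a$, $u_{j-1}$ and $u_{j+1}$.
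By Lemma \ref{empty} again, $u_j$ conflicts with at most three vertices, a contradiction.
\end{proof}

Let $i$ be given by Lemma \ref{no common}, and let $\mathcal L$ be the set of nodes other than $b$ that are adjacent to $a$.
The vertices $p=u_i$ and $q=u_{i+2}$ are adjacent to the nodes $t_i$ and $t_{i+1}$ of $\mathcal L$, respectively.
By Lemmas \ref{fan} and \ref{fold}, $(G,W)$ is reducible.
This contradiction proves Theorem \ref{real main}, and with it Theorem \ref{main}.

\end{document}
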